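# A short proof of Köhler's asymptotic formula for holomorphic torsion on orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhler computed the logarithmic part of the asymptotic expansion of the holomorphic torsion of $E\otimes L^p$ on a compact Hermitian orbifold. We prove his theorem, including the existence of the expansion, from one explicit parametrix. The logarithmic coefficient is a subleading heat coefficient, and we reduce it to a leading-order calculation by varying $p$ and using the McKean–Singer formula. The proof also applies to equivariant torsion for isometries of infinite order.

## 1. Introduction

Let $M$ be a compact effective complex orbifold of dimension $n$ with a Hermitian metric, not necessarily Kähler. Let $E$ and $L$ be proper holomorphic Hermitian orbifold bundles, with $L$ a positive line bundle. Write $\square_p$ for the Kodaira Laplacian on $\Omega^{0,\bullet}(M,E\otimes L^p)$ and $N$ for the form degree. The torsion is
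$$T_p=Z_p'(0),\qquad Z_p(s)=-\operatorname{Str}(N\square_p^{-s}),$$
with zero eigenvalues omitted.

Let $M_j$ be the components of the disjoint union of $M$ and its singular strata, and $m_j$ their multiplicities. Put $\int_\Sigma=\sum_jm_j^{-1}\int_{M_j}$. Let $\nu$ be the largest dimension of a singular stratum.

In a chart, $M_j$ is covered by the fixed set $Y$ of a group element $g$. Let $x_a$ be the Chern roots of $TY$. Let $x_b$ be those of the normal bundle $\mathcal N$, and $\zeta_b$ the corresponding eigenvalues of $g$. Set
$$\mathrm{Td}_g(t)=\prod_a\frac{x_a+t}{1-e^{-x_a-t}}\prod_b\frac1{1-\zeta_b^{-1}e^{-x_b-t}},\qquad \mathrm{ch}_g(E)=\operatorname{tr}\big(g\,e^{-R^E/2\pi i}\big).$$
These forms glue to $\mathrm{Td}^\Sigma(t)$ and $\mathrm{ch}^\Sigma(E)$. We write $\mathrm{Td}^\Sigma$ and $\mathrm{Td}'^\Sigma$ for the value and the derivative at $t=0$.

**Theorem 1** (Köhler [K1, Th. 1.1]). *Let $m$ be a common multiple of the orders of the isotropy groups, and $\mathcal P$ the set of $m$-th roots of unity. There are $\beta_j\in\mathbb R$ and $\kappa_{\lambda,j}\in\mathbb C$, with $\kappa_{\bar\lambda,j}=\overline{\kappa_{\lambda,j}}$, such that for every $k\ge0$, as $p\to\infty$,*
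$$\begin{aligned}T_p={}&\log p\int_\Sigma\big(n\,\mathrm{Td}^\Sigma-\mathrm{Td}'^\Sigma\big)\,\mathrm{ch}^\Sigma(E\otimes L^p)\\&+\sum_{j=0}^k\beta_jp^{n-j}+\sum_{j=0}^{k+\nu-n}\sum_{\lambda\in\mathcal P}\kappa_{\lambda,j}\lambda^pp^{\nu-j}+O(p^{n-k-1}).\end{aligned}$$

The last sum is absent if $M$ is smooth. The periodic coefficients $\sum_\lambda\kappa_{\lambda,j}\lambda^p$ are real. In [K1] the individual $\kappa_{\lambda,j}$ are written as real numbers; §5 shows that this small correction is necessary.

### Previous work

Bismut and Vasserot [BV] found the leading terms on manifolds. Finski [F] proved that a full expansion exists. The only proof of Theorem 1 that I know is Köhler's, which combines three substantial results:

1. Finski's orbifold expansion, proved by analytic localization with separate uniform estimates for small and large time.
2. Ma's formula [Ma, Th. 2.4] for the constant term of $\operatorname{Str}(Ne^{-u\square})$ for Kähler metrics. It extends [BGS, Th. 2.16] and [B, Th. 8.3]. This term lies behind a pole $1/u$, and the known calculation reaches it by transgression with auxiliary Grassmann variables.
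3. Metric independence of the logarithmic terms, which Finski deduces from the anomaly formula and the Bergman kernel expansion.

There are other approaches to special cases. Álvarez López and Gilkey [AG] use invariance theory and McKean–Singer cancellation to show that the constant term on a Kähler manifold is a characteristic number, and identify it for $n\le2$. Hajli [H] excludes the terms $p^{-j}\log p$, $j\ge1$, on projective space by arithmetic Riemann–Roch.

### What is new

We use none of the results 1–3. Two observations replace them.

*One estimate covers small time and large $p$ together.* We expand the heat kernel in the time $u$, treating $t=pu$ as an independent variable. The coefficients solve ordinary differential equations, and the maximum principle bounds the error. This bound grows exponentially in $t$, but together with the spectral gap it suffices (§§2–3).

*No subleading term has to be computed.* Let $F(s,t)$ be the coefficient of $u^0$ in this expansion of $\operatorname{Str}(e^{sN}e^{-u\square_p})$. We need $\partial_sF(0,0)$. The McKean–Singer formula gives $\partial_tF(0,0)=0$, so it is enough to know $F(t,t)$. For the Kähler metric defined by $L$, the factor $e^{tN}$ cancels the curvature term $pN$ in $\square_p$. Then $F(t,t)$ is a leading term, given by Mehler's formula (§4).

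The proof also gives the equivariant expansion for an arbitrary holomorphic isometry (§5), for which Köhler asks in [K1, §4].

Several classical ideas are used, with proofs. The Mellin rescaling is from [BV] and the variation formula is from [RS]. Transport equations go back to Hadamard and Minakshisundaram–Pleijel; see [BP] for a semiclassical version. The symbol calculation follows Patodi and Getzler [BGV, Ch. 4], with fixed points treated as in [LYZ].

### Standard facts used

Put $\mathcal E=\Lambda^{0,\bullet}\otimes E$. Besides basic elliptic theory, we use the following.

**Lichnerowicz formula** [MM, Th. 1.4.7]. We have
$$\square_p=\tfrac12\nabla_p^*\nabla_p+pV+W.\tag{1}$$
Here $V,W$ are Hermitian endomorphisms of $\mathcal E$ independent of $p$. The connection $\nabla_p$ is the product of a fixed unitary connection on $\mathcal E$ and the Chern connection on $L^p$.

**Bochner–Kodaira estimate** [BV, Th. 1], [MM, §§1.5, 5.4]. There is $c>0$ such that $\square_p\ge cp$ on forms of positive degree, for large $p$.

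**McKean–Singer formula.** The supertrace $\operatorname{Str}e^{-u\square_p}$ is independent of $u$.

**Radial gauge.** In a frame that is parallel along rays from the origin, a connection with curvature $R$ has connection form
$$A_X=\tfrac12R(X,\cdot)+O(|X|^2).\tag{2}$$

The Riemannian metric $\langle\,,\rangle$ is extended complex bilinearly.

## 2. The heat trace in two variables

**Proposition 2.** *Let $S$ be a smooth endomorphism of $\mathcal E$. There are $\gamma>0$ and functions $a^S_{\lambda,j}\in C^\infty[0,\infty)$, linear in $S$, such that for every $k\ge1$*
$$\operatorname{Str}(Se^{-u\square_p})=\sum_{\lambda\in\mathcal P}\lambda^p\sum_{j=-n}^{k-1}u^ja^S_{\lambda,j}(pu)+O(u^ke^{\gamma pu}),\tag{3}$$
*uniformly in $p\ge0$ and $0<u\le1$. If $\lambda\neq1$, then $a^S_{\lambda,j}=0$ for $j<-\nu$.*

It matters that $\gamma$ does not depend on $k$. The estimates in the proof are also uniform when the metric and $S$ vary in a compact smooth family.

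*Proof.* Choose finitely many charts $U_\alpha\to U_\alpha/G_\alpha$ and a subordinate partition of unity $\rho_\alpha$.

**Step 1: rescaling.** Let $y\in U_\alpha$ range over a compact neighbourhood of $\operatorname{supp}\rho_\alpha$. Use normal coordinates $X$ and radial frames at $y$. Put
$$u=\varepsilon^2,\qquad t=pu,\qquad X=\varepsilon Z,\qquad \mathcal D=\tfrac12\varepsilon\partial_\varepsilon+t\partial_t .$$
For a function $\phi(\varepsilon,t,Z)$, formula (1) gives $(\partial_u+\square_p)(u^{-n}\phi)=u^{-n-1}\mathcal L\phi$, where
$$\begin{aligned}\mathcal L&=\mathcal D-\tfrac12Z\cdot\partial-n-\tfrac12h^{ab}\big(D_aD_b-\varepsilon\Gamma^c_{ab}D_c\big)+tV+\varepsilon^2W,\\ D_a&=\partial_a+\varepsilon A^{\mathcal E}_a+t\varepsilon^{-1}A^L_a .\end{aligned}$$
Here $\partial=\partial_Z$. The inverse metric $h^{ab}$, the Christoffel symbols and $A,V,W$ are evaluated at $\varepsilon Z$.

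By (2), $\mathcal L$ is smooth at $\varepsilon=0$. It is invariant under $(\varepsilon,Z)\mapsto(-\varepsilon,-Z)$.

Define $B$ by $R^L_y(X,X')=\langle BX,X'\rangle$. This matrix is skew-symmetric and purely imaginary, hence Hermitian. Taylor expansion in $\varepsilon$ gives
$$\mathcal L\sim\mathcal L_{tB}+tV(y)+\sum_{i\ge1}\varepsilon^iP_i,$$
where the $P_i$ are differential operators in $Z$ with coefficients polynomial in $(t,Z)$, and
$$\mathcal L_{\mathcal B}=\mathcal D-\tfrac12Z\cdot\partial-n-\tfrac12\sum_a\big(\partial_a+\tfrac12(\mathcal BZ)_a\big)^2 .$$

We use Mehler's formula in the following form. Let $\mathcal B$ be a skew-symmetric matrix with commuting entries and $\mathcal D\mathcal B=\mathcal B$. It is $tB$ here, and a nilpotent perturbation of $tB$ in §4. Put
$$Q=\tfrac{\mathcal B}2\coth\tfrac{\mathcal B}2,\qquad \mathcal G_{\mathcal B}(Z)=e^{-\langle QZ,Z\rangle/2}.$$
Conjugation by $\mathcal G_{\mathcal B}$ replaces $\partial$ by $\partial-QZ$. The terms quadratic in $Z$ cancel, because $Q\mathcal B$ is skew-symmetric and $\mathcal DQ=Q-Q^2+\mathcal B^2/4$. Thus
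$$\mathcal G_{\mathcal B}^{-1}\mathcal L_{\mathcal B}\,\mathcal G_{\mathcal B}=\mathcal D+\big((Q-\tfrac12\mathcal B-\tfrac12)Z\big)\cdot\partial+\tfrac12\operatorname{tr}(Q-1)-\tfrac12\sum_a\partial_a^2 .\tag{4}$$

**Step 2: the formal solution.** Take $\mathcal B=tB$, $\mathcal G=\mathcal G_{tB}$ and $v=\sup\|V\|$. Call a smooth function of $t\ge0$ and $y$ *tame* if it and each of its derivatives is $O((1+t)^ae^{vt})$ for some $a$.

We claim that $\mathcal L\phi=0$ has a unique formal solution
$$\phi=\mathcal G\sum_{j\ge0}\varepsilon^jf_j(t,Z),\qquad f_0(0,Z)=1,\tag{5}$$
in which the $f_j$ are $\operatorname{End}\mathcal E_y$-valued polynomials in $Z$, smooth for $t\ge0$. We also claim that their coefficients are tame.

The equation for $f_j$ has right-hand side $-\sum_{i=1}^j\mathcal G^{-1}P_i\,\mathcal Gf_{j-i}$. Since $\sum\partial_a^2$ lowers the degree in $Z$, we solve from the top degree down. By (4), the homogeneous part $f$ of degree $l$ satisfies
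$$\big(t\partial_t+\tfrac{j+l}2+tH\big)f=r,$$
where $r$ is already known and
$$tH=\big((Q-\tfrac12tB-1)Z\big)\cdot\partial+\tfrac12\operatorname{tr}(Q-1)+tV(y).$$
The matrix $H$ is smooth at $t=0$. Let $U(t,s)$ be the propagator of $\partial_t+H$. For $j=l=0$ the solution is $U(t,0)$. Otherwise the only solution bounded at $t=0$ is
$$f(t)=\int_0^1s^{(j+l)/2-1}\,U(t,st)\,r(st)\,ds,$$
and it is smooth in $(t,y)$.

For the growth, note that
$$Q\ge1,\qquad Q-\tfrac12tB=\frac{tB}{e^{tB}-1}>0 .$$
A positive Hermitian matrix induces a nonnegative derivation on homogeneous polynomials. Hence $tH\ge-l-vt$, and
$$\partial_t|f|\le(v+l/t)|f|+|r|/t\qquad(t\ge1).$$
Gronwall's inequality gives $f=O((1+t)^ae^{vt})$ if $r$ has a bound of this form.

All derivatives of $Q$ grow polynomially in $t$. This follows from Cauchy's formula, since $\frac z2\coth\frac z2$ is holomorphic and of linear growth on $|\operatorname{Im}z|\le1$. Differentiating the equation now proves tameness by induction. By uniqueness, $\phi$ is invariant under $(\varepsilon,Z)\mapsto(-\varepsilon,-Z)$.

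**Step 3: the error.** Truncate (5) to $j<2(n+k)$. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. Set
$$K_u(\exp_yX,y)=(2\pi u)^{-n}\chi(|X|)\,\phi(\varepsilon,t,Z).$$
For fixed $p$, $K_u(\cdot,y)$ tends to the delta function at $y$ as $u\to0$. Taylor's theorem in $\varepsilon$ gives
$$|\mathcal L(\chi\phi)|\le C\varepsilon^{2(n+k)}(1+t+|Z|)^ae^{vt-|Z|^2/2}.$$
So $|(\partial_u+\square_p)K_u|\le Cu^{k-1}e^{\gamma pu}$ with $\gamma=v+1$.

The sum $\sum_{g\in G_\alpha}gK_u(g^{-1}x,y)$ is invariant and compactly supported in $x$, so it defines a section on $M$. It has the same initial value as the heat kernel. By (1) and the maximum principle, $e^{-u\square_p}$ has norm at most $e^{u(pv+\sup\|W\|)}$ on $L^\infty$. Duhamel's formula therefore gives
$$e^{-u\square_p}(x,y)=\sum_{g\in G_\alpha}gK_u(g^{-1}x,y)+O(u^ke^{\gamma pu}).$$
Up to this error, the left side of (3) equals
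$$\sum_\alpha\frac1{|G_\alpha|}\sum_{g\in G_\alpha}\int_{U_\alpha}\rho_\alpha(x)\operatorname{str}\big[S\,gK_u(g^{-1}x,x)\big]\,dx.\tag{6}$$

**Step 4: integration near a fixed set.** Fix $\alpha$ and $g$. If the support of $\chi$ is small enough, the integrand in (6) is supported in a thin tube around the fixed set of $g$. Let $Y$ be a component, of complex dimension $d$. On $L|_Y$, $g$ acts by a constant $\lambda\in\mathcal P$.

Write $x=\exp_yX$ with $y\in Y$ and $X\in\mathcal N_y$, and use radial frames at $y$. In these frames $g$ acts by constant matrices. The vector
$$\exp_x^{-1}(g^{-1}x)=(g^{-1}-1)X+O(|X|^2)$$
has length at least a fixed positive multiple of $|X|$. By (2), parallel transport from $x$ to $g^{-1}x$, in $L$ or in $\mathcal E$, is
$$\tau=\exp\big(-\tfrac12R(X,g^{-1}X)+O(|X|^3)\big).\tag{7}$$
Here $R$ is the curvature of that bundle, and the exponent lies in the Lie algebra of its structure group.

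Substitute $X=\varepsilon\xi$. The contribution of $Y$ to the integral becomes $\lambda^pu^{-d}I(\varepsilon,t)$, where
$$I=(2\pi)^{-n}\int_Y\int_{\mathcal N_y}\psi(x)\,e^{t\varepsilon^{-2}\log\tau^L}\operatorname{str}\big[Sg\,\tau^{\mathcal E}\phi_x(\varepsilon,t,Z)\big]\,d\xi\,dy.\tag{8}$$
Here $\phi_x$ is the truncated solution based at $x$, and $Z=\varepsilon^{-1}\exp_x^{-1}(g^{-1}x)$. The function $\psi$ is the product of $\rho_\alpha$, the cutoff and the Jacobian. It equals $\rho_\alpha$ on $Y$.

The integrand is smooth for $|\varepsilon|\le1$ and $t\ge0$, and its exponential factor has modulus one. By Step 2, each of its derivatives in $(\varepsilon,t)$ is
$$O\big((1+t+|\xi|)^ae^{vt-c'|\xi|^2}\big),\qquad c'>0.$$
So $I$ is smooth, and its derivatives are $O(e^{\gamma t})$. The substitution $\xi\mapsto-\xi$ shows that $I$ is even in $\varepsilon$.

Taylor's theorem in $\varepsilon$ now gives (3). The coefficients do not depend on $k$, since raising $k$ changes $I$ by $O(\varepsilon^{2(n+k)})$. Finally, $\lambda\ne1$ forces $g\ne1$, and then $d\le\nu$. ∎

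## 3. The expansion of the torsion

Put $\Theta_p(u)=\operatorname{Str}(Ne^{-u\square_p})$. For fixed $p$, (3) gives an expansion of $\Theta_p(u)$ in integer powers of $u$. Denote its constant term by $C_0(E\otimes L^p)$.

**Proposition 3.** *There is an asymptotic expansion*
$$T_p-C_0(E\otimes L^p)\log p\sim\sum_{j\ge-n}\sum_{\lambda\in\mathcal P}c_{\lambda,j}\lambda^pp^{-j},$$
*with $c_{\lambda,j}=0$ if $\lambda\ne1$ and $j<-\nu$.*

*Proof.* For a fixed finite set of pairs $(\lambda,j)$, all large $P$, and all complex numbers $z_{\lambda,j}$,
$$\max|z_{\lambda,j}|\le C\max_{P\le p\le2P}\Big|\sum z_{\lambda,j}\lambda^p(P/p)^j\Big|.\tag{9}$$
Indeed, divide the Gram matrix of the vectors $(\lambda^p(P/p)^j)_{P\le p\le2P}$ by $P$. By Riemann sums and summation by parts, it tends to the positive definite matrix $\delta_{\lambda\lambda'}\int_1^2x^{-j-j'}dx$. In particular, the sequences $\lambda^pp^{-j}$ are linearly independent, and expansions in them are unique.

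Put $b_{\lambda,j}(t)=t^ja^N_{\lambda,j}(t)$ and $\gamma'=\gamma+1$, and write
$$\Theta_p(t/p)=\sum_{j<k}\sum_\lambda\lambda^pp^{-j}b_{\lambda,j}(t)+r_{p,k}(t).\tag{10}$$
By (3),
$$|r_{p,k}(t)|\le C_k\,p^{-k}\min(1,t)\,e^{\gamma't}\qquad(0<t\le p).\tag{11}$$
By the Bochner–Kodaira estimate, and (3) with $S=(-1)^N$, we have for large $p$
$$|\Theta_p(t/p)|\le n\,e^{-c(t-1)}\operatorname{Tr}e^{-\square_p/p}\le Cp^ne^{-ct}\qquad(t\ge1).\tag{12}$$

These bounds force the $b_{\lambda,j}$ to decay. For $k>j$ and $1\le t\le P$, formulas (9)–(12) give
$$|b_{\lambda,j}(t)|\le C_k\big(P^{n+j}e^{-ct}+P^{j-k}e^{\gamma't}\big).$$
Choose $\eta>0$ with $\eta(n+j)\le c/2$, and then $k\ge1$ with $\eta(k-j)\ge\gamma'+c$. Taking $P=e^{\eta t}$ gives $b_{\lambda,j}(t)=O(e^{-ct/2})$ as $t\to\infty$.

Now fix $A>0$. Use (11) for $t\le A\log p$. For larger $t$ use (10), (12) and the decay just proved. This gives
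$$\int_0^\infty|r_{p,k}(t)|\,\frac{dt}t=O(p^{\gamma'A-k})+O(p^{n-cA/2}).\tag{13}$$
Choosing first $A$ and then $k$ large makes this smaller than any prescribed power of $1/p$.

Let $\mathcal M[f](s)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}f(t)\,dt$, continued meromorphically. The value $\mathcal M[f](0)$ is the constant term of $f$ at $t=0$. If $f=O(t)$, then $\mathcal M[f]'(0)=\int_0^\infty f\,dt/t$. For large $p$ we have $Z_p(s)=-p^{-s}\mathcal M[\Theta_p(\cdot/p)](s)$, so
$$T_p=C_0(E\otimes L^p)\log p-\sum_{j<k}\sum_\lambda\lambda^pp^{-j}\mathcal M[b_{\lambda,j}]'(0)-\int_0^\infty r_{p,k}(t)\,\frac{dt}t .$$
By (13), this proves the proposition with $c_{\lambda,j}=-\mathcal M[b_{\lambda,j}]'(0)$. ∎

## 4. The constant term

It remains to prove, for every $E$, that
$$C_0(E)=\int_\Sigma\big(n\,\mathrm{Td}^\Sigma-\mathrm{Td}'^\Sigma\big)\,\mathrm{ch}^\Sigma(E).\tag{14}$$
Theorem 1 then follows from Proposition 3 and (14) for $E\otimes L^p$. Take $\beta_j=c_{1,j-n}$, $\kappa_{1,j}=0$, and $\kappa_{\lambda,j}=c_{\lambda,j-\nu}$ for $\lambda\ne1$. The reality conditions follow from uniqueness of the expansion, since $T_p$ and $C_0$ are real.

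### 4.1. Independence of the metric

Take $p=0$ and a path of Hermitian metrics on $M$, with parameter $s\in[0,1]$. The $L^2$ products differ by degree-preserving bundle endomorphisms. Hence $\partial_s\bar\partial^*=[\bar\partial^*,S_s]$ for such an endomorphism $S_s$. Using supercommutators, $[N,\bar\partial]=\bar\partial$ and cyclicity of the supertrace, we get
$$\begin{aligned}\partial_s\Theta_0(u)&=-u\operatorname{Str}\big(N[\bar\partial,[\bar\partial^*,S_s]]e^{-u\square}\big)\\&=-u\operatorname{Str}\big(\bar\partial\,[\bar\partial^*,S_s]e^{-u\square}\big)=u\,\partial_u\operatorname{Str}(S_se^{-u\square}).\end{aligned}$$
If $C_0(E)$ differed at the two ends, then $\int_0^1\operatorname{Str}(S_se^{-u\square})\,ds$ would contain a term $\log u$ as $u\to0$. By (3) it does not.

So we may assume that $M$ carries the Kähler metric with Kähler form $iR^L$.

### 4.2. Reduction to a leading term

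Define the smooth function
$$F(s,t)=\sum_{\lambda\in\mathcal P}a^{\exp(sN)}_{\lambda,0}(t).$$
Formula (3) with $p=0$ shows that $\partial_sF(0,0)=C_0(E)$.

Next take $S=1$ in (3), fix $p$, and expand in $u$. By McKean–Singer, the coefficient of $u^1$ vanishes:
$$\sum_\lambda\sum_{l=0}^{n+1}\lambda^p\,\frac{p^l}{l!}\,\big(\partial_t^la^1_{\lambda,1-l}\big)(0)=0\qquad\text{for all }p\ge0.$$
The sequences $\lambda^pp^l$ are linearly independent, so the terms with $l=1$ vanish. Thus $\partial_tF(0,0)=0$, and
$$C_0(E)=\frac d{dt}\Big|_{t=0}F(t,t).$$
Formula (14) is therefore the derivative at $t=0$ of the following identity.

**Proposition 4.** *For the Kähler metric $iR^L$ and all $t\ge0$,*
$$F(t,t)=e^{nt}\int_\Sigma\mathrm{Td}^\Sigma(-t)\,\mathrm{ch}^\Sigma(E).$$

### 4.3. Proof of Proposition 4

We must find the coefficient of $\varepsilon^{2d}$ in (8) for $S=e^{tN}$.

**Symbols.** Let $e_j$ be a unitary basis of $T_y^{1,0}$, with dual basis $e^j$. Let $\mathcal F_k\subset\operatorname{End}\mathcal E_y$ be spanned over $\operatorname{End}E_y$ by the monomials $\bar e^{K}\wedge\iota_{\bar e_J}$ with $|J|=|K|\le k$. Define
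$$\sigma_k:\mathcal F_k\to\Lambda^{k,k}\otimes\operatorname{End}E_y$$
by keeping the terms with $|J|=k$ and replacing $\iota_{\bar e_j}$ by $-e^j$. The anticommutation relations give $\mathcal F_k\mathcal F_l\subset\mathcal F_{k+l}$ and $\sigma_{k+l}(aa')=\sigma_k(a)\sigma_l(a')$.

For $y\in Y$ and $a\in\mathcal F_d$,
$$\operatorname{str}(ga)\,dy=i^{-d}\det\nolimits_{\mathcal N}(1-g)\,\operatorname{tr}_E\big(g\,\sigma_d(a)\big)\big|_Y.\tag{15}$$
Here and below, determinants are taken on $(1,0)$-vectors. To check (15), diagonalize $g$ with $e_1,\dots,e_d$ tangent to $Y$. Only the monomial with $J=K=\{1,\dots,d\}$ contributes to either side. For $a=\prod_{j\le d}\bar e^j\wedge\iota_{\bar e_j}$, the supertrace on forms is $(-1)^d\det_{\mathcal N}(1-g)$, while $\sigma_d(a)=i^{-d}dy$.

Call a series $\sum\varepsilon^ja_j$ *admissible* if $a_j\in\mathcal F_{\lfloor j/2\rfloor}$ for all $j$. Its *symbol* is $\sum_k\varepsilon^{2k}\sigma_k(a_{2k})$. The symbol map $\sigma$ is multiplicative, and it kills $\varepsilon$ times any admissible series.

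**The symbol of the parametrix.** Let $R$ be the Riemannian curvature and $R^+$ its restriction to $T^{1,0}$. For a $(1,1)$-form $\omega$ put
$$\widehat\omega=\sum_{j,k}\omega(e_j,\bar e_k)\,\big(\bar e^k\wedge\iota_{\bar e_j}-\tfrac12\delta_{jk}\big),$$
so that $\sigma_1(\widehat\omega)=\omega$. In the Kähler case, the connection in (1) is induced by the Chern connections, and
$$V=\widehat{R^L},\qquad W=\widehat{R^E}+\tfrac12\widehat{\operatorname{tr}R^+}+\tfrac18\mathrm{scal}.$$
For our metric, $V=N-n/2$, and $B$ is the identity on $T^{1,0}$.

The connection form $A^{\mathcal E}$ takes values in $\mathcal F_1$. The pair symmetry of the Riemann tensor gives
$$\sigma_1\big(R^{\mathcal E}(X,X')\big)=\langle RX,X'\rangle.\tag{16}$$

Since $N$ commutes with $\mathcal L$, the series $\tilde\phi=e^{tN}\phi$ is the formal solution for the operator $\tilde{\mathcal L}$ in which $V$ is replaced by the *scalar* $-n/2$. By (2) and (16), $\tilde{\mathcal L}$ is admissible, with symbol
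$$\sigma(\tilde{\mathcal L})=\mathcal L_{\mathcal B}-\tfrac{nt}2+\varepsilon^2\big(R^E+\tfrac12\operatorname{tr}R^+\big),\qquad\mathcal B=tB+\varepsilon^2R.$$
The matrices $H$ of Step 2 now act trivially on the factor $\operatorname{End}\mathcal E_y$. So the recursion shows that $\tilde\phi$ is admissible, and hence $\sigma(\tilde{\mathcal L})\sigma(\tilde\phi)=0$.

Let $b=t+\varepsilon^2R^+$ be the restriction of $\mathcal B$ to $T^{1,0}$. We claim that
$$\sigma(\tilde\phi)=e^{nt}\det\Big(\frac b{e^b-1}\Big)\,e^{-\varepsilon^2R^E}\,\mathcal G_{\mathcal B}(Z).\tag{17}$$
The right side is killed by $\sigma(\tilde{\mathcal L})$, by (4) and the identity
$$\mathcal D\log\det\frac b{e^b-1}=-\tfrac12\operatorname{tr}(Q-1)-\tfrac12\operatorname{tr}b.$$
It has the form (5), because the curvature forms are nilpotent. So (17) follows from the uniqueness argument of Step 2.

**The normal integral.** Expand the integrand of (8) in $\varepsilon$. Apart from the constant matrix $g$, all factors are admissible once $S\phi$ is written as $\tilde\phi$. In their symbols we may replace $x$ by $y$ and $Z$ by $(g^{-1}-1)\xi$, since the corrections carry an extra factor $\varepsilon$. By (7) and (16), the two parallel transports together have symbol $e^{-\langle\mathcal B\xi,g^{-1}\xi\rangle/2}$.

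By (15) we may restrict all forms to $Y$, after which $b$ commutes with $g$. Then
$$\int_{\mathcal N_y}\mathcal G_{\mathcal B}\big((g^{-1}-1)\xi\big)\,e^{-\langle\mathcal B\xi,g^{-1}\xi\rangle/2}\,d\xi=\frac{(2\pi)^{n-d}}{\det_{\mathcal N}\big[\frac b{e^b-1}(1-g)(1-g^{-1}e^b)\big]}.\tag{18}$$
Indeed, both sides are holomorphic functions of a matrix $b$ commuting with $g$, near the scalar $t$. So it suffices to take $b$ Hermitian, and then to consider one complex line on which $g=e^{i\theta}$ and $b$ is real. There the integrand is $e^{-\mu|\xi|^2/2}$, with
$$\mu=b\coth\tfrac b2\,(1-\cos\theta)+ib\sin\theta=\frac b{e^b-1}(1-e^{i\theta})(1-e^{b-i\theta}).$$
Since $\operatorname{Re}\mu>0$, the integral is $2\pi/\mu$.

Combining (15), (17) and (18), the coefficient of $\varepsilon^{2d}$ in (8) is
$$\frac{e^{nt}}{(2\pi i)^d}\int_Y\rho_\alpha\,\det\nolimits_{TY}\Big(\frac{t+R^+}{e^{t+R^+}-1}\Big)\,\frac{\operatorname{tr}(ge^{-R^E})}{\det_{\mathcal N}(1-g^{-1}e^{t+R^+})}.$$
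The Chern roots are the eigenvalues of $-R^+/2\pi i$, so this equals $e^{nt}\int_Y\rho_\alpha\,\mathrm{Td}_g(-t)\,\mathrm{ch}_g(E)$.

Finally, sum as in (6). Grouping the elements $g$ by conjugacy class replaces $|G_\alpha|^{-1}$ by the inverse order of the centralizer of $g$. This is exactly the weight in the definition of $\int_\Sigma$. Proposition 4, and with it Theorem 1, is proved. ∎

## 5. Two complements

### Isometries of arbitrary order

Let $M$ now be a compact Hermitian manifold. Let $g$ be a holomorphic isometry of any order, lifted to holomorphic isometries of $E$ and of the positive line bundle $L$. Define $T_{g,p}$ as $T_p$ was defined, with $g$ inserted in the supertrace. Let $\nu$ be the largest dimension of a component of $M^g$, and let $\mathcal P$ be the finite set of eigenvalues of $g$ on $L|_{M^g}$.

**Theorem 5.** *There are $\kappa_{\lambda,j}\in\mathbb C$ such that for every $k\ge0$*
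$$\begin{aligned}T_{g,p}={}&\log p\int_{M^g}\big(n\,\mathrm{Td}_g(0)-\mathrm{Td}_g'(0)\big)\,\mathrm{ch}_g(E\otimes L^p)\\&+\sum_{j=0}^k\sum_{\lambda\in\mathcal P}\kappa_{\lambda,j}\lambda^pp^{\nu-j}+O(p^{\nu-k-1}).\end{aligned}$$
*If $M^g$ is empty, then $T_{g,p}=O(p^{-\infty})$.*

*Proof.* Insert $g$ in every supertrace above. The sum (6) becomes the single integral $\int_M\operatorname{str}[SgK_u(g^{-1}x,x)]\,dx$, so only powers $u^j$ with $j\ge-\nu$ occur. The bound (12) holds because $g$ is unitary and commutes with $\square_p$. In §4.1, use the straight path to the metric $iR^L$, which consists of $g$-invariant metrics. No step, including (9), used that $g$ or $\lambda$ has finite order. ∎

For $g$ of finite order this is [K1, Th. 1.2]. Leading terms appear in [T], and homogeneous cases in [K2].

### The individual $\kappa_{\lambda,j}$ need not be real

Let $M$ be the quotient of $\mathbb P^1$ by $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/3}$. Take $E$ trivial and $L=\mathcal O([0])$ with its natural action. Formula (14) gives
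$$C_0(L^p)=\frac p6+\frac13-\frac{\zeta^{p+1}+\bar\zeta^{\,p+1}}9 .$$
Multiplying the metric by a constant $a\neq1$ changes $T_p$ by $-C_0(L^p)\log a$. It therefore changes $\kappa_{\zeta,0}$ by $\frac19\zeta\log a$, which is not real. So $\kappa_{\zeta,0}$ cannot be real for both metrics.

## References

- [AG] J. Álvarez López, P. Gilkey, *Derived heat trace asymptotics for the de Rham and Dolbeault complexes*, arXiv:2010.01146.
- [B] J.-M. Bismut, *Equivariant immersions and Quillen metrics*, J. Differential Geom. 41 (1995).
- [BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Analytic torsion and holomorphic determinant bundles II*, Comm. Math. Phys. 115 (1988).
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
- [BP] C. Bär, F. Pfäffle, *Asymptotic heat kernel expansion in the semi-classical limit*, arXiv:0805.0704.
- [BV] J.-M. Bismut, E. Vasserot, *The asymptotics of the Ray–Singer analytic torsion associated with high powers of a positive line bundle*, Comm. Math. Phys. 125 (1989).
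- [F] S. Finski, *On the full asymptotics of analytic torsion*, J. Funct. Anal. 275 (2018); arXiv:1705.02779.
- [H] M. Hajli, *On the coefficients of the asymptotic of analytic torsion*, arXiv:2609.38896.
- [K1] K. Köhler, *Asymptotics of holomorphic torsion on orbifolds and an equivariant arithmetic Hilbert–Samuel theorem*, arXiv:2609.02192.
- [K2] K. Köhler, *The full asymptotic expansion of analytic torsion on homogeneous spaces*, arXiv:2602.08132.
- [LYZ] J. Lafferty, Y. Yu, W. Zhang, *A direct geometric proof of the Lefschetz fixed point formulas*, Trans. Amer. Math. Soc. 329 (1992).
- [Ma] X. Ma, *Orbifolds and analytic torsions*, Trans. Amer. Math. Soc. 357 (2005).
- [MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
- [RS] D. B. Ray, I. M. Singer, *Analytic torsion for complex manifolds*, Ann. of Math. 98 (1973).
- [T] P. Teßmer, *Asymptotic equivariant holomorphic torsion forms*, arXiv:2408.12559.
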